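\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{question}[lemma]{Question}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title[Convex sublattices and the ball fixed point property]{Convex sublattices of $C(K)$\\ and the ball fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Banach space has the \emph{ball fixed point property} (BFPP) if every nonexpansive map of its closed unit ball into itself fixes a point. We prove in ZFC that the real or complex space $C(K)$ has BFPP if and only if the compact space $K$ is extremally disconnected. This settles a problem studied by Avil\'es, Jap\'on, Lennard, Mart\'inez-Cervantes and Stawski. In particular, $\ell_\infty/c_0$ fails BFPP without any set-theoretic hypothesis, and so does $C(K)$ for every connected $K$ with more than one point. We show that a closed convex sublattice of $C(K)$ has the fixed point property for nonexpansive maps exactly when it is a complete lattice. We also show that a metric space admitting nonexpansive truncations has this property exactly when it is hyperconvex and contains no geodesic ray. The main tool is a nonexpansive version of the map by which Davis, and Duffus, Laflamme, Pouzet and Woodrow, turn a gap into a failure of a fixed point property.
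\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a metric space. A map $T:M\to M$ is \emph{nonexpansive} if $d(Tx,Ty)\le d(x,y)$ for all $x,y$, and $M$ has the \emph{fixed point property} (FPP) if every such map fixes a point. A Banach space has the \emph{ball fixed point property} (BFPP) if its closed unit ball has FPP. Hilbert spaces have BFPP. The space $c_0$ does not, as the map $(x_0,x_1,\dots)\mapsto(1,x_0,x_1,\dots)$ shows. In 1979, Sine \cite{sine} and Soardi \cite{soardi} proved that the real space $C(K)$ has BFPP if $K$ is \emph{extremally disconnected}, that is, if the closure of each open set is open. Our subject is the converse.

\begin{question}\label{q:main}
For which compact Hausdorff spaces $K$ does $C(K)$ have BFPP?
\end{question}

This question was taken up by Avil\'es, Jap\'on, Lennard, Mart\'inez-Cervantes and Stawski \cite{ajlms}. They proved that BFPP forces $K$ to be an $F$-space, and they gave examples of $F$-spaces for which it fails. Under the Continuum Hypothesis they added $\omega^*=\beta\omega\setminus\omega$ to these examples, so that $\ell_\infty/c_0=C(\omega^*)$ fails BFPP. They left open the case of connected spaces. Recently Avil\'es and Rossetto \cite{ar} approached $C(\omega^*)$ through tight $\sigma$-filtrations. The filtrations they consider exist in the $\aleph_2$-Cohen model, but not under $\mathrm{MA}+\neg\mathrm{CH}$, nor when $\mathfrak c\ge\aleph_3$. To our knowledge, even the case of $\omega^*$ has remained open in ZFC. We answer Question \ref{q:main} for all $K$.

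\begin{maintheorem}\label{thm:CK}
For a compact Hausdorff space $K$, the following are equivalent:
\begin{enumerate}[(i)]
\item the complex space $C(K)$ has BFPP;
\item the real space $C(K)$ has BFPP;
\item every nonexpansive and order preserving self-map of the real unit ball has a fixed point;
\item $K$ is extremally disconnected.
\end{enumerate}
\end{maintheorem}

The implications $(i)\Rightarrow(ii)\Rightarrow(iii)$ are immediate, and $(iv)\Rightarrow(i)$ follows by classical arguments. The new implication is $(iii)\Rightarrow(iv)$.

Its model is the theorem of Tarski \cite{tarski} and Davis \cite{davis}: \emph{all order preserving self-maps of a lattice have fixed points if and only if the lattice is complete}. Following \cite{dlpw}, call a sublattice $S$ \emph{convex} if $x\le z\le y$ and $x,y\in S$ imply $z\in S$. The real unit ball of $C(K)$ is an example. For such sets the metric and the order theoretic fixed point properties turn out to be the same.

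\begin{maintheorem}\label{thm:lattice}
For a nonempty norm closed convex sublattice $S$ of the real space $C(K)$, bounded or not, the following are equivalent:
\begin{enumerate}[(i)]
\item $S$ has FPP;
\item every order preserving self-map of $S$ has a fixed point;
\item every nonexpansive and order preserving self-map of $S$ has a fixed point;
\item $S$ is a complete lattice.
\end{enumerate}
\end{maintheorem}

The metric counterparts of complete lattices are the hyperconvex spaces of Aronszajn and Panitchpakdi \cite{ap}; the analogy is developed in \cite{jmp}. The theorem of Sine and Soardi plays the part of Tarski's theorem. To obtain a counterpart of Davis's theorem, we need a substitute for the lattice operations. We say that $M$ \emph{has truncations} if it can be shrunk to each of its points by a nonexpansive deformation, in the sense of Definition \ref{def:trunc}. A \emph{ray} is an isometric copy of $[0,\infty)$.

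\begin{maintheorem}\label{thm:metric}
For a nonempty metric space $M$, the following are equivalent:
\begin{enumerate}[(i)]
\item $M$ has truncations and has FPP;
\item $M$ is hyperconvex and contains no ray.
\end{enumerate}
\end{maintheorem}

The heart of $(i)\Rightarrow(ii)$ is Lemma \ref{lem:balls}. The implication $(ii)\Rightarrow(i)$ extends the theorem of Sine and Soardi to unbounded spaces. For $\mathbb R$-trees it is due to Esp\'inola and Kirk \cite{ek}, and isometric rays have a similar role in Polat's work on Helly graphs \cite{polat}.

Our method comes from Duffus, Laflamme, Pouzet and Woodrow \cite[Section 3.1]{dlpw}, and ultimately from Davis. To derive completeness from a fixed point property, they take a gap, index its sides by ordinals, and send each point to the first member of the gap with which it is in conflict. Their basic example of failure is $\mathcal P(\omega)/\mathrm{Fin}$, which corresponds to $\ell_\infty/c_0$. The metric problem at the end of their paper concerns multivalued maps and is not the one treated here.

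The first conflict does not depend continuously on the point, since a tiny perturbation may create an earlier one. We therefore let all members of the gap act at once, \emph{each relaxed by the largest conflict among its predecessors}. The first conflict is still corrected in full. A later one acts only by the amount by which it exceeds all earlier ones, and these amounts are summable. Hence only uniform limits are needed, whatever the size of the gap, and no set-theoretic hypothesis enters.

Section \ref{sec:prelim} collects notation and known results. Main Theorems \ref{thm:CK} and \ref{thm:lattice} are proved in Section \ref{sec:lattice}, and Main Theorem \ref{thm:metric} in Section \ref{sec:metric}. Section \ref{sec:end} lists some problems.

\section{Preliminaries}\label{sec:prelim}

Metric spaces and compact spaces are nonempty, and compact spaces are Hausdorff. Scalars are real unless we say otherwise. We write $r^+=\max(r,0)$ and identify a real number with the corresponding constant function. Products of two metric spaces carry the maximum metric.

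Let $A$ and $B$ be subsets of a poset $S$. We denote by $U(A)$ the set of upper bounds of $A$ in $S$, and by $L(B)$ the set of lower bounds of $B$ in $S$.
\begin{itemize}
\item The pair $(A,B)$ is a \emph{pregap} if $a\le b$ for all $a\in A$ and $b\in B$.
\item A \emph{separator} of a pregap $(A,B)$ is an element of $U(A)\cap L(B)$.
\item A \emph{gap} is a pregap with no separator.
\end{itemize}
A separator of $(A,U(A))$ is a supremum of $A$. Thus a poset without gaps is a complete lattice.

In a metric space, $B(a,r)$ is the closed ball with centre $a$ and radius $r\ge0$. A ball is always given together with its centre and radius.
\begin{itemize}
\item The balls $B(a,r)$ and $B(b,s)$ are \emph{compatible} if $d(a,b)\le r+s$.
\item The space is \emph{hyperconvex} if every nonempty family of pairwise compatible balls has a common point.
\end{itemize}
A ball in a hyperconvex space is itself hyperconvex, since it is compatible with each ball centred in it. We use the following results.

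\begin{fact}[\cite{ap}]\label{fact:ext}
A nonexpansive map from a subset of a metric space $N$ into a hyperconvex space extends to a nonexpansive map on $N$.
\end{fact}

\begin{fact}[\cite{sine,soardi}; see \cite{baillon} for this form]\label{fact:ss}
Every bounded hyperconvex space has FPP.
\end{fact}

\begin{fact}[\cite{gleason}]\label{fact:gleason}
A continuous map of a compact space onto an extremally disconnected compact space has a continuous right inverse.
\end{fact}

A metric space $N$ is a \emph{retract} of $M$ if there are nonexpansive maps $s:N\to M$ and $q:M\to N$ with $q\circ s=1_N$. If $T:N\to N$ and $x$ is fixed by $s\circ T\circ q$, then $q(x)$ is fixed by $T$. So FPP passes to retracts.

Both of our constructions rest on the next lemma. Similar increments are familiar from the theory of partitions of unity; see for instance \cite{dydak}.

\begin{lemma}\label{lem:record}
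Let $\kappa$ be an ordinal and let $e_\alpha:M\to[0,\infty)$, $\alpha<\kappa$, be nonexpansive functions, with $\{e_\alpha(x):\alpha<\kappa\}$ bounded for each $x$. For $\alpha\le\kappa$ set
\[
m_\alpha(x):=\sup\bigl(\{0\}\cup\{e_\beta(x):\beta<\alpha\}\bigr).
\]
Then each $m_\alpha$ is nonexpansive, and for each $x\in M$:
\begin{enumerate}[(i)]
\item $\alpha\mapsto m_\alpha(x)$ is nondecreasing and continuous at limit ordinals;
\item $m_{\alpha+1}(x)-m_\alpha(x)=(e_\alpha(x)-m_\alpha(x))^+$;
\item for each $\varepsilon>0$, this increment exceeds $\varepsilon$ for only finitely many $\alpha$;
\item if $\alpha$ is the least index with $e_\alpha(x)>0$, then $m_\alpha(x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A pointwise finite supremum of nonexpansive real functions is nonexpansive. Items (i), (ii) and (iv) follow from the definition and the identity $m_{\alpha+1}=\max(m_\alpha,e_\alpha)$. For (iii), note that any finitely many of the increments add up to at most $m_\kappa(x)$.
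\end{proof}

\section{The convex sublattices of a space of continuous functions}\label{sec:lattice}

Throughout this section, $S$ is a nonempty norm closed convex sublattice of $C(K)$. It is also convex in the linear sense, because a convex combination of $x$ and $y$ lies between $x\wedge y$ and $x\vee y$. We construct maps $T:S\to S$ such that, for all $x,y\in S$ and all real $\varepsilon\ge0$,
\begin{equation}\label{eq:star}
x\le y+\varepsilon\quad\text{implies}\quad Tx\le Ty+\varepsilon .
\end{equation}
Taking $\varepsilon=0$ shows that such a map is order preserving. Taking $\varepsilon=\|x-y\|$, and using symmetry, shows that it is nonexpansive. Condition \eqref{eq:star} is preserved by convex combinations and by pointwise limits of maps.

\subsection{The map associated with a pregap}

\begin{lemma}\label{lem:upper}
Let $A\subseteq S$ be bounded in norm. There is a map $P:S\to S$ satisfying \eqref{eq:star} such that, for all $x\in S$:
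\begin{enumerate}[(i)]
\item $x\le Px$;
\item if $t\in K$ and $x(t)<(Px)(t)$, then $x(t)<a(t)$ for some $a\in A$;
\item $Px=x$ if and only if $x\in U(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A$ is empty, take the identity. Otherwise write $A=\{a_\alpha:\alpha<\kappa\}$, set $e_\alpha(x):=\|(a_\alpha-x)^+\|$, and let $m_\alpha$ be as in Lemma \ref{lem:record}. Define
\begin{equation}\label{eq:P}
(Px)(t):=\max\Bigl\{x(t),\ \sup_{\alpha<\kappa}\bigl(a_\alpha(t)-m_\alpha(x)\bigr)\Bigr\}\qquad(t\in K).
\end{equation}

We first check that $Px\in S$. Put $u_\alpha:=(a_\alpha-x-m_\alpha(x))^+$, so that $Px=x+\sup_\alpha u_\alpha$ pointwise. Since $m_\alpha(x)\ge0$,
\[
\|u_\alpha\|=(e_\alpha(x)-m_\alpha(x))^+ .
\]
By Lemma \ref{lem:record}, for each $\varepsilon>0$ there is a nonempty finite set $F\subseteq\kappa$ outside which $\|u_\alpha\|\le\varepsilon$. The continuous function $x+\bigvee_{\alpha\in F}u_\alpha$ is then uniformly within $\varepsilon$ of $Px$. It lies between $x$ and $x\vee\bigvee_{\alpha\in F}a_\alpha$, so it belongs to $S$. Hence $Px$ is continuous and, since $S$ is closed, $Px\in S$.

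Next, suppose that $x\le y+\varepsilon$. Then $a_\beta-y\le a_\beta-x+\varepsilon$, so $e_\beta(y)\le e_\beta(x)+\varepsilon$ for all $\beta$. It follows that $m_\alpha(y)\le m_\alpha(x)+\varepsilon$, that is,
\[
a_\alpha-m_\alpha(x)\le a_\alpha-m_\alpha(y)+\varepsilon
\]
for all $\alpha$. By \eqref{eq:P}, $Px\le Py+\varepsilon$. This proves \eqref{eq:star}.

Items (i) and (ii) are clear from \eqref{eq:P}, and they give $Px=x$ for $x\in U(A)$. If $x\notin U(A)$, let $\alpha$ be least with $a_\alpha\not\le x$. Then $m_\alpha(x)=0$, so $a_\alpha\le Px$, and therefore $Px\ne x$.
\end{proof}

\begin{proposition}\label{prop:gap}
Let $(A,B)$ be a pregap of $S$, with $A$ and $B$ bounded in norm. There is a map $T:S\to S$ satisfying \eqref{eq:star} whose fixed points are exactly the separators of $(A,B)$.
\end{proposition}

\begin{proof}
Let $P$ be given by Lemma \ref{lem:upper} for $A$. Apply the same lemma to $-B\subseteq-S$ to get a map $P'$, and set $Qx:=-P'(-x)$. Then $Q:S\to S$ satisfies \eqref{eq:star}, we have $Qx\le x$, and the fixed points of $Q$ form the set $L(B)$. Moreover, $(Qx)(t)<x(t)$ implies $b(t)<x(t)$ for some $b\in B$.

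Set $T:=\frac12(P+Q)$. Every separator is fixed by $T$. Conversely, if $Tx=x$, then $Px-x=x-Qx\ge0$. If this function were positive at some $t$, there would be $a\in A$ and $b\in B$ with $b(t)<x(t)<a(t)$, contrary to $a\le b$. So $Px=x=Qx$, and $x$ is a separator.
\end{proof}

Unbounded sets are handled by an average, as in Sine's proof \cite{sine2} of Ray's theorem on Hilbert space.

\begin{lemma}\label{lem:unbounded}
If $S$ is unbounded, some map $T:S\to S$ satisfying \eqref{eq:star} has no fixed point.
\end{lemma}

\begin{proof}
Replacing $S$ by $-S$ if necessary, we may choose $a_n\in S$, $n\ge1$, with $\max a_n\to\infty$. Set $R_nx:=x\vee(a_n\wedge(x+1))$. This lies between $x$ and $x\vee a_n$, hence in $S$. Each $R_n$ satisfies \eqref{eq:star}, and $x\le R_nx\le x+1$. So
\[
Tx:=\lim_{N\to\infty}\Bigl(2^{-N}x+\sum_{n=1}^N2^{-n}R_nx\Bigr)
\]
exists in $S$, and $T$ satisfies \eqref{eq:star}. If $Tx=x$, then $R_nx=x$ for every $n$. This gives $a_n\le x$ for every $n$, which is impossible.
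\end{proof}

\subsection{Proof of Main Theorem \ref{thm:lattice}}

The implications $(i)\Rightarrow(iii)$ and $(ii)\Rightarrow(iii)$ are trivial, and $(iv)\Rightarrow(ii)$ is Tarski's theorem.

\smallskip\noindent $(iii)\Rightarrow(iv)$. By Lemma \ref{lem:unbounded}, $S$ is bounded. By Proposition \ref{prop:gap}, it has no gap.

\smallskip\noindent $(iv)\Rightarrow(i)$. Let $b$ and $c$ be the least and the largest element of $S$. Then $S$ is bounded, so by Fact \ref{fact:ss} it suffices to show that $S$ is hyperconvex. Given pairwise compatible balls $B(a_i,r_i)$ of $S$, set
\[
l_i:=(a_i-r_i)\vee b,\qquad h_i:=(a_i+r_i)\wedge c .
\]
These functions belong to $S$, and compatibility gives $l_i\le h_j$ for all $i,j$. The supremum in $S$ of the $l_i$ lies between $l_j$ and $h_j$ for each $j$, hence in all the balls. \qed

\subsection{Proof of Main Theorem \ref{thm:CK}}

Taking real parts retracts the complex unit ball onto the real one, so $(i)\Rightarrow(ii)$. The implication $(ii)\Rightarrow(iii)$ is trivial.

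\smallskip\noindent $(iii)\Rightarrow(iv)$. Let $S$ be the real unit ball and let $V\subseteq K$ be open. Let $A$ consist of the $a\in S$ with $a\ge0$ that vanish outside $V$. Let $B$ consist of the $b\in S$ with $b\ge0$ that equal $1$ on $V$. This is a pregap, so by Proposition \ref{prop:gap} it has a separator $x$. By Urysohn's lemma, $x=1$ on $V$ and $x=0$ outside $\overline V$. By continuity $x=1$ on $\overline V$. Thus $\overline V=\{t:x(t)>0\}$ is open.

\smallskip\noindent $(iv)\Rightarrow(i)$. Here scalars are complex. Let $\Gamma$ be the set $K$ with the discrete topology, and let $\pi:\beta\Gamma\to K$ extend the identity. By Fact \ref{fact:gleason}, $\pi$ has a continuous right inverse. Composition with these two maps makes the unit ball of $C(K)$ a retract of the unit ball $D$ of $C(\beta\Gamma)=\ell_\infty(\Gamma)$. It remains to see that $D$ has FPP. This goes back to \cite{soardi}; we include a proof by Kirk's method \cite{kirk}.

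Call a \emph{box} a product $\prod_{\gamma\in\Gamma}C_\gamma$ of nonempty compact convex subsets of the unit disc. Let $T:D\to D$ be nonexpansive. The intersection of a chain of boxes is a box, so there is a minimal box $C$ with $T[C]\subseteq C$. The smallest box containing $T[C]$ is contained in $C$ and is invariant, so it equals $C$.

Suppose that $C$ has diameter $\delta>0$, and set $r:=\delta/\sqrt3$. By Jung's theorem, each factor $C_\gamma$ lies in a disc of radius $r$ centred at a point of $C_\gamma$. Hence $C':=\{x\in C:C\subseteq B(x,r)\}$ is nonempty, and it is a box. If $x\in C'$, then the box $D\cap B(Tx,r)$ contains $T[C]$, hence contains $C$. So $T[C']\subseteq C'$, and $C'=C$ by minimality. This gives $\delta\le r$, a contradiction. Therefore $C$ is a single point, which is fixed by $T$. \qed

\subsection{Spaces without BFPP}

\begin{corollary}\label{cor:list}
In ZFC, the following spaces fail BFPP, over either field of scalars:
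\begin{enumerate}[(a)]
\item $\ell_\infty/c_0$;
\item $C(K)$, where $K$ is connected and has more than one point;
\item the space of bounded Borel functions on $[0,1]$;
\item $C_0(L)$, where $L$ is locally compact Hausdorff and not compact;
\item $\ell_\infty(X)/c_0(X)$, where $X$ is a nonzero Banach space;
\item the Calkin algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
The spaces in (a) and (c) are the spaces of continuous functions on the Stone spaces of $\mathcal P(\omega)/\mathrm{Fin}$ and of the Borel algebra. Neither Boolean algebra is complete, so neither Stone space is extremally disconnected. Nor is the space $K$ in (b). Main Theorem \ref{thm:CK} applies in all three cases.

The real unit ball in (d) is a closed convex sublattice of $C(L\cup\{\infty\})$ with no largest element. Apply Main Theorem \ref{thm:lattice}, and take real parts for the complex case.

For (e), choose $v\in X$ and $\varphi\in X^*$ of norm one with $\varphi(v)=1$, and consider the maps $(\lambda_n)\mapsto(\lambda_nv)$ and $(x_n)\mapsto(\varphi(x_n))$. For (f), consider the map sending a bounded sequence to its diagonal operator on $\ell_2$, and the map sending an operator to its diagonal. In both cases the two maps are linear, have norm one and pass to the quotients. They show that the unit ball of $\ell_\infty/c_0$ is a retract of the unit ball in question. Now use (a).
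\end{proof}

\section{The balls of a metric space with truncations}\label{sec:metric}

\subsection{Truncations}

\begin{definition}\label{def:trunc}
A \emph{truncation} of $M$ at $a\in M$ is a map $\rho_a:M\times[0,\infty)\to M$ such that:
\begin{enumerate}
\item[(T1)] $\rho_a(x,0)=a$;
\item[(T2)] $\rho_a(x,r)=x$ whenever $d(a,x)\le r$;
\item[(T3)] $d(\rho_a(x,r),\rho_a(y,s))\le\max\{d(x,y),|r-s|\}$.
\end{enumerate}
The space $M$ \emph{has truncations} if it has a truncation at each of its points.
\end{definition}

Closely related deformations occur in Isbell's proof that injective metric spaces are freely contractible \cite{isbell}.

\begin{example}\label{ex:clip}
For real functions with the supremum metric, the formula
\[
\rho_a(x,r):=\bigl(x\vee(a-r)\bigr)\wedge(a+r)
\]
satisfies (T1)--(T3). Its value lies between $a\wedge x$ and $a\vee x$, so every convex sublattice of $C(K)$ has truncations. By translation and scaling, so does every linear subspace of $\ell_\infty(\Gamma)$ that is closed under $x\mapsto(x\vee(-1))\wedge1$.
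\end{example}

\begin{lemma}\label{lem:hyptrunc}
Every hyperconvex space has truncations.
\end{lemma}

\begin{proof}
Conditions (T1) and (T2) define $\rho_a$ on a subset of $M\times[0,\infty)$. This partial map is nonexpansive. Indeed, the only case to check is that of $(x,0)$ and $(y,s)$ with $d(a,y)\le s$, and their images are at distance $d(a,y)\le|s-0|$. Apply Fact \ref{fact:ext}.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $\rho_a$ be a truncation, let $r\ge0$, and let $x':=\rho_a(x,r)$. Then:
\begin{enumerate}[(i)]
\item $d(a,x')\le r$;
\item $d(x,x')\le(d(a,x)-r)^+$;
\item every ball that contains $x$ and is compatible with $B(a,r)$ contains $x'$;
\item if $\ell\ge d(a,x)$, then $s\mapsto\rho_a(x,s)$ is a nonexpansive path from $a$ to $x$ on $[0,\ell]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each item follows from (T3). For (i), compare $x'$ with $\rho_a(x,0)=a$. For (ii), compare it with $\rho_a(x,\max\{r,d(a,x)\})=x$. For (iii), let $B(b,s)$ be such a ball. Then $\rho_a(b,r+s)=b$ by (T2), so $d(x',b)\le\max\{d(x,b),s\}=s$. Item (iv) is immediate.
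\end{proof}

\subsection{The map associated with a family of balls}

There is no supremum now with which to imitate \eqref{eq:P}. Instead, we compose the relaxed truncations along the well-ordering.

\begin{lemma}\label{lem:balls}
Let $M$ be a complete metric space with truncations, and let $B(a_\alpha,r_\alpha)$, $\alpha<\kappa$, be a nonempty family of pairwise compatible balls. There is a nonexpansive map $T:M\to M$ that maps each of these balls into itself and whose fixed points are exactly their common points.
\end{lemma}

\begin{proof}
Set $e_\alpha(x):=(d(x,a_\alpha)-r_\alpha)^+$. Compatibility gives $e_\alpha(x)\le d(x,a_0)+r_0$, so Lemma \ref{lem:record} applies and provides the functions $m_\alpha$. Let $\mathcal B$ be the family of balls that are compatible with every $B(a_\alpha,r_\alpha)$. It contains $B(a_\alpha,s)$ whenever $s\ge r_\alpha$.

We define maps $T_\alpha:M\to M$, $\alpha\le\kappa$, such that for all $\beta\le\alpha$ and $x\in M$:
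\begin{enumerate}[(1)]
\item $T_\alpha$ is nonexpansive;
\item every ball of $\mathcal B$ that contains $T_\beta x$ contains $T_\alpha x$;
\item $d(T_\beta x,T_\alpha x)\le m_\alpha(x)-m_\beta(x)$.
\end{enumerate}
Let $T_0$ be the identity.

\smallskip\noindent\textbf{Successor step.} Set
\[
T_{\alpha+1}x:=\rho_{a_\alpha}\bigl(T_\alpha x,\ r_\alpha+m_\alpha(x)\bigr).
\]
Both $T_\alpha$ and $m_\alpha$ are nonexpansive, so (T3) gives (1). Each ball of $\mathcal B$ is compatible with $B(a_\alpha,r_\alpha+m_\alpha(x))$, so Lemma \ref{lem:trunc}(iii) and the induction hypothesis give (2).

For (3), observe that $B(a_\alpha,r_\alpha+e_\alpha(x))$ belongs to $\mathcal B$ and contains $x=T_0x$. By (2) it contains $T_\alpha x$. Lemma \ref{lem:trunc}(ii) now yields
\[
d(T_\alpha x,T_{\alpha+1}x)\le(e_\alpha(x)-m_\alpha(x))^+=m_{\alpha+1}(x)-m_\alpha(x),
\]
and (3) follows by the triangle inequality.

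\smallskip\noindent\textbf{Limit step.} Let $\lambda\le\kappa$ be a limit ordinal. The net $(m_\alpha(x))_{\alpha<\lambda}$ converges to $m_\lambda(x)$. By (3), the net $(T_\alpha x)_{\alpha<\lambda}$ is Cauchy; let $T_\lambda x$ be its limit. Conditions (1) and (3) pass to the limit. So does (2), because balls are closed.

\smallskip
Set $T:=T_\kappa$. By (2), it maps each $B(a_\alpha,r_\alpha)$ into itself. If $x$ lies in all these balls, then $m_\kappa(x)=0$, and $Tx=x$ by (3). Otherwise, let $\alpha$ be least with $x\notin B(a_\alpha,r_\alpha)$. Then $m_\alpha(x)=0$, so $T_{\alpha+1}x\in B(a_\alpha,r_\alpha)$ by Lemma \ref{lem:trunc}(i). By (2), $Tx$ lies in this ball too. Hence $Tx\ne x$.
\end{proof}

This extends the real case of Main Theorem \ref{thm:CK} to some spaces that need not be lattices, such as the spaces of functions that are odd with respect to an involution of $K$.

\begin{corollary}\label{cor:subspace}
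Let $X$ be a nonzero closed linear subspace of $\ell_\infty(\Gamma)$ that is closed under $x\mapsto(x\vee(-1))\wedge1$. Then $X$ has BFPP if and only if it is linearly isometric to $C(K)$ for some extremally disconnected compact space $K$.
\end{corollary}

\begin{proof}
If $X$ has BFPP, then all its balls have FPP. Given a family of pairwise compatible balls, restrict the map of Lemma \ref{lem:balls} to one of them. A fixed point of the restriction lies in all of them, so $X$ is hyperconvex. By the theorems of Nachbin \cite{nachbin} and Kelley \cite{kelley}, a nonzero hyperconvex real Banach space is linearly isometric to $C(K)$ with $K$ extremally disconnected. The converse is part of Main Theorem \ref{thm:CK}.
\end{proof}

\subsection{Completeness, rays and a proof of Main Theorem \ref{thm:metric}}

Completeness need not be assumed in Main Theorem \ref{thm:metric}. The following argument is essentially Borwein's \cite{borwein}.

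\begin{lemma}\label{lem:complete}
A metric space with truncations and FPP is complete.
\end{lemma}

\begin{proof}
Suppose that $z$ lies in the completion of $M$ but not in $M$. Choose $y_n\in M$ with $d(y_n,z)\le2^{-n-2}$, so that $d(y_n,y_{n+1})\le2^{-n-1}$. By Lemma \ref{lem:trunc}(iv), there is a nonexpansive map $\gamma:(0,\infty)\to M$, constant on $[1,\infty)$, with $\gamma(2^{-n})=y_n$ for all $n\ge0$. Letting $n\to\infty$ gives $d(\gamma(t),z)\le t$. The map $Tx:=\gamma(\frac12d(x,z))$ is nonexpansive, and $d(Tx,z)<d(x,z)$ for all $x\in M$. So $T$ has no fixed point.
\end{proof}

\begin{proposition}\label{prop:ray}
A hyperconvex space without FPP contains a ray.
\end{proposition}

\begin{proof}
Let $T:M\to M$ be nonexpansive with no fixed point. Fix $a\in M$ and, by Lemma \ref{lem:hyptrunc}, a truncation $\rho_a$. We choose points $x_n$ such that
\[
x_n=\rho_a(Tx_n,n)\qquad\text{and}\qquad d(x_n,x_{n+1})\le1 .
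\]
Start with $x_0:=a$. Given $x_n$, consider the nonexpansive map $\Phi x:=\rho_a(Tx,n+1)$. For $x\in B(x_n,1)$, condition (T3) gives
\[
d(\Phi x,x_n)=d\bigl(\rho_a(Tx,n+1),\rho_a(Tx_n,n)\bigr)\le\max\{d(x,x_n),1\}=1 .
\]
So $\Phi$ maps the bounded hyperconvex space $B(x_n,1)$ into itself. By Fact \ref{fact:ss} it has a fixed point there, which we take as $x_{n+1}$.

We have $d(a,Tx_n)>n$, since otherwise (T2) would give $x_n=Tx_n$. Lemma \ref{lem:trunc} then gives $d(a,x_n)\le n$ and $d(x_n,Tx_n)\le d(a,Tx_n)-n$. By the triangle inequality, $d(a,x_n)=n$.

By Lemma \ref{lem:trunc}(iv), there is a nonexpansive map $\gamma:[0,\infty)\to M$ with $\gamma(n)=x_n$ for all $n$. For $s\le t\le n$,
\[
n=d(\gamma(0),\gamma(n))\le s+d(\gamma(s),\gamma(t))+(n-t).
\]
Hence $d(\gamma(s),\gamma(t))=t-s$, and the image of $\gamma$ is a ray.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{thm:metric}]
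$(i)\Rightarrow(ii)$. The space $M$ is complete by Lemma \ref{lem:complete}. Lemma \ref{lem:balls} and FPP then show that it is hyperconvex. If $\gamma:[0,\infty)\to M$ were an isometric embedding, the nonexpansive map $x\mapsto\gamma(d(x,\gamma(0))+1)$ would increase the distance to $\gamma(0)$ by $1$, and so would have no fixed point.

\smallskip\noindent $(ii)\Rightarrow(i)$. Apply Lemma \ref{lem:hyptrunc} and Proposition \ref{prop:ray}.
\end{proof}

\section{Conclusion and further developments}\label{sec:end}

The table places our results beside the theorem of Tarski and Davis. The last column gives the exact condition under which all the maps considered have fixed points.

\begin{center}
\footnotesize
\begin{tabular}{|l|l|l|}\hline
\textbf{Domain} & \textbf{Maps} & \textbf{Condition}\\ \hline
lattice & order preserving & complete \cite{tarski,davis}\\ \hline
unit ball of $C(K)$ & nonexpansive & $K$ extremally disconnected\\ \hline
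closed convex sublattice of $C(K)$ & nonexpansive & complete lattice\\ \hline
metric space with truncations & nonexpansive & hyperconvex, with no ray\\ \hline
\end{tabular}
\end{center}

Truncations cannot simply be omitted from Main Theorem \ref{thm:metric}, since the Euclidean disc has FPP and is not hyperconvex. We do not know whether, in Banach spaces, they can be replaced by the intersection property for finite families of compatible balls.

\begin{problem}
Is every real $L_1$-predual with BFPP hyperconvex?
\end{problem}

Main Theorem \ref{thm:CK} and Corollary \ref{cor:list}(d) say that a commutative $C^*$-algebra has BFPP exactly when it is an $AW^*$-algebra. Formula \eqref{eq:P} has no evident noncommutative form, although the Calkin algebra could be handled by a retraction.

\begin{problem}
Is every $C^*$-algebra with BFPP an $AW^*$-algebra?
\end{problem}

Finally, our maps are far from affine.

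\begin{problem}
For which compact spaces $K$ does every affine nonexpansive self-map of the unit ball of $C(K)$ have a fixed point?
\end{problem}

\end{document}
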